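\documentclass[reqno, oneside]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}

\newcommand{\linsys}[1]{\lvert #1 \rvert}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[A formula for the minimal degree of plane models]{A formula for the minimal degree of plane models of double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth curve of genus $g_x$ which is a double cover of a smooth curve $Y$ of genus $g_y \ge 2$ and gonality $k$. For $g_x \ge 8g_y+2$, Shin showed that the minimal degree of plane models of $X$ lies between $g_x-2g_y+1+k$ and $g_x-2g_y-1+2k$. We prove that it equals $g_x-2g_y+1+k$ for every double cover with $g_x \ge 4g_y+k-1$, and for a general double cover of any given $Y$ with $g_x \ge 4g_y$. We also show that the lower bound needs no condition on the genera, and that the upper bound holds for $g_x \ge 4g_y+1$. The last range is optimal for every $g_y \ge 3$.
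\end{abstract}

\maketitle

\section{Introduction}

All curves in this paper are irreducible, projective and defined over $\CC$. Let $X$ be a smooth curve of genus $g_x>0$. A \emph{plane model} of $X$ is a plane curve birational to $X$, and $s_X(2)$ denotes the least degree of a plane model. One always has $s_X(2) \le g_x+2$, and values close to this bound are tied to double coverings. Indeed, if $s_X(2)=g_x+2-t$ and $g_x$ is large compared with $t$, then $X$ doubly covers a curve of genus at most $t$; Keem-Martens~\cite{KM}. See also Harui-Kato-Ohbuchi~\cite{HKO} for small values of $t$.

Conversely, let $X$ be a double cover of a smooth curve $Y$ of genus $g_y$. Then $s_X(2)=g_x+2$ for $g_y=0$, and $s_X(2)=g_x+1$ for $g_y=1$ and $g_x \ge 4$; Coppens-Martens~\cite[2.2]{CM}. For an arbitrary base curve of genus $g_y \ge 2$, the best result known to us is that of Shin~\cite{Shin}:
\begin{align}
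s_X(2) &\ge g_x-2g_y+1+\gon(Y) && \text{if $g_x \ge 4g_y-2$}, \label{eq:Shin-lower}\\
s_X(2) &\le g_x-2g_y-1+2\gon(Y) && \text{if $g_x \ge 8g_y+2$}. \label{eq:Shin-upper}
\end{align}
These bounds agree only when $Y$ is hyperelliptic. Shin constructed particular double covers attaining \eqref{eq:Shin-lower}, and asked for an example in which that inequality is strict \cite[4.1, 3.9(b)]{Shin}.

We close the gap between the two bounds, under a weaker condition on the genera.

\begin{maintheorem}
Let $f : X \to Y$ be a double covering of smooth curves of genera $g_x$ and $g_y \ge 2$, and set $k=\gon(Y)$. Then
\begin{equation*}
g_x-2g_y+1+k \le s_X(2) \le \max\{g_x-2g_y+1+k,\ 2g_y+2k\},
\end{equation*}
and $X$ has a plane model of every degree greater than or equal to the right-hand side. In particular, if $g_x \ge 4g_y+k-1$, then
\begin{equation}\label{eq:formula}
s_X(2)=g_x-2g_y+1+\gon(Y).
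\end{equation}
\end{maintheorem}

Since $k \le (g_y+3)/2$, the formula \eqref{eq:formula} holds for all double covers with $g_x \ge (9g_y+1)/2$. The theorem also shows that \eqref{eq:Shin-upper} holds for $g_x \ge 4g_y+1$.

There is little room to lower these thresholds. Every hyperelliptic curve of genus $g_y \ge 3$ has a double cover of genus $4g_y$ for which both \eqref{eq:Shin-upper} and \eqref{eq:formula} fail; Theorem~\ref{thm:example}. For any $Y$, a general double cover satisfies \eqref{eq:formula} if $g_x \ge 4g_y$, and does not if $g_x=4g_y-2$; Theorem~\ref{thm:general}. This answers Shin's question. We do not know whether \eqref{eq:formula} holds for \emph{every} double cover in the range $4g_y+1 \le g_x \le 4g_y+k-2$. There we prove it for all branch divisors provided that the line bundle $\det f_{\ast}\OO_X$ is general.

The proof goes as follows. Write $X$ as $z^2=\beta$, where $\beta$ is a section of $\OO_Y(2B)$, and let $\linsys{A}$ be a pencil of degree $k$ on $Y$. Plane models of degree $g_x-2g_y+1+k$ come from solutions of
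\begin{equation*}
a^2+uv=\beta, \qquad (u,a,v) \in H^0(B-A) \oplus H^0(B) \oplus H^0(B+A).
\end{equation*}
The left-hand side is homogeneous. So the equation can be solved for all $\beta$ as soon as the cone $a^2+uv=0$ has the expected dimension at a single point. A non-special square root of $B-A$, or of $B-A$ minus a point, provides such a point.

The passage from line bundles on $X$ to triples $(u,a,v)$ is a case of the spectral correspondence of Beauville-Narasimhan-Ramanan~\cite{BNR}. Up to sign, $a^2+uv$ is the Hitchin map of the fixed bundle $\OO_Y(A) \oplus \OO_Y$. Nollau~\cite{Nollau} used the dominance of such restricted Hitchin maps to study linear series on general spectral curves, and Pauly and Pe\'on-Nieto~\cite{PP} related their finiteness to the absence of nilpotent Higgs fields. Lower bounds for degrees of linear series by means of direct images appear in Fuentes Garc\'{\i}a~\cite[\S4]{Fuentes}.

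The Main Theorem is proved in \S\ref{sec:nets}. We treat general double covers in \S\ref{sec:general} and hyperelliptic base curves in \S\ref{sec:hyperelliptic}.

\subsection*{Notations and Conventions}

For a divisor $D$ on $Y$ we write $H^i(D)$ for $H^i(Y,\OO_Y(D))$ and $h^i(D)$ for its dimension; $D$ is \emph{non-special} if $h^1(D)=0$. Sections on $Y$ and their pull-backs to $X$ are denoted by the same letter. A base-point-free linear series is \emph{simple} if it maps the curve birationally onto its image. Thus plane models of degree $d$ are given by simple nets of degree $d$, complete or not. The \emph{gonality} $\gon(Y)$ is the least degree of a non-constant morphism $Y \to \PP^1$. We denote by $Y^{(d)}$ the $d$-th symmetric product of $Y$, and by $W^1_d(Y) \subset \Pic^d(Y)$ the locus where $h^0 \ge 2$.

\section{Preliminaries}

From now on $f : X \to Y$ is a double covering of smooth curves with $g_y \ge 2$, and $\sigma$ is its involution. We set
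\begin{equation*}
k=\gon(Y), \qquad b=g_x-2g_y+1.
\end{equation*}
The letter $A$ always denotes a divisor whose class lies in $W^1_k(Y)$. By the minimality of $k$, the series $\linsys{A}$ is a base-point-free pencil. Note that $k \le [(g_y+3)/2] \le g_y$ and $h^1(A)=g_y+1-k$.

\subsection{Double covers}
We have $f_{\ast}\OO_X=\OO_Y \oplus \OO_Y(-B)$ for a divisor $B$ of degree $b$. There is a section $z$ of $\OO_X(f^{\ast}B)$ with $\sigma^{\ast}z=-z$ and $z^2=\beta$, where $\beta \in H^0(2B)$ has simple zeros at the branch points and no other zeros. By the Riemann-Roch theorem,
\begin{equation}\label{eq:degree}
\deg f_{\ast}L=\deg L-b
\end{equation}
for every line bundle $L$ on $X$.

For a divisor $M$ on $Y$, define
\begin{gather*}
V_M=H^0(M-A) \oplus H^0(M) \oplus H^0(M+A),\\
H_M : V_M \to H^0(2M), \qquad H_M(u,a,v)=a^2+uv.
\end{gather*}
We call $(u,a,v) \in V_M$ \emph{separating} if there is a reduced divisor $p_1+\dotsb+p_k \in \linsys{A}$ such that $u(p_i) \neq 0$ for all $i$ and no two of the polynomials
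\begin{equation}\label{eq:polynomials}
u(p_i)T^2-2a(p_i)T-v(p_i) \qquad (i=1,\dotsc,k)
\end{equation}
have a common root. Here $\OO_Y(A)$ is trivialized at all the $p_i$ by one section $x_0 \in H^0(A)$, and $\OO_Y(M)$ is trivialized arbitrarily. The separating triples form a Zariski open subset of $V_M$ which is stable under multiplication by non-zero scalars.

\begin{lemma}\label{lem:model}
Let $N$ be an effective divisor on $Y$, defined by $n \in H^0(N)$, and let $M=B+N$. Suppose that $(u,a,v) \in V_M$ is separating, that $a^2+uv=n^2\beta$, and that $u,a,v$ have no common zero in $\supp(N)$. Then $X$ has a plane model of degree $\deg M+k$.
\end{lemma}

\begin{proof}
A common zero of $u,a,v$ would be a multiple zero of $n^2\beta$, hence a point of $N$. So there is none. The rational section $\eta=(a+nz)/u$ of $\OO_X(f^{\ast}A)$ satisfies
\begin{equation}\label{eq:factorization}
u(T-\eta)(T-\sigma^{\ast}\eta)=uT^2-2aT-v.
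\end{equation}
The right-hand side is a primitive polynomial over $\OO_{X,P}$ for every $P \in X$. Hence Gauss's lemma gives
\begin{equation*}
\ord_P u=\max\{0,-\ord_P\eta\}+\max\{0,-\ord_P\sigma^{\ast}\eta\}.
\end{equation*}
In other words, the polar divisor $Q$ of $\eta$ satisfies $Q+\sigma^{\ast}Q=f^{\ast}\divisor(u)$, and so $\deg Q=\deg M-k$.

Complete $x_0$ to a basis $x_0,x_1$ of $H^0(A)$. Then $x_0,x_1,\eta$ generate the line bundle $\OO_X(f^{\ast}A+Q)$, which has degree $\deg M+k$. It remains to show that $(x_0:x_1:\eta)$ is birational onto its image. Moving $p_1+\dotsb+p_k$ slightly in $\linsys{A}$, we may assume that $n^2\beta$ vanishes at none of the $p_i$. The polynomials \eqref{eq:polynomials} then have $2k$ distinct roots in all. By \eqref{eq:factorization}, these are the values of $\eta/x_0$ on one fiber of the morphism $x_1/x_0 : X \to \PP^1$, which has degree $2k$. Therefore $x_1/x_0$ and $\eta/x_0$ generate $\CC(X)$.
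\end{proof}

\subsection{Non-special divisors}
The first lemma restates the classical fact that a theta divisor cannot contain all $2$-torsion points. We recall the argument.

\begin{lemma}\label{lem:root}
If $C$ is a divisor on $Y$ of even degree at least $2g_y$, then $C \sim 2D$ for some effective non-special divisor $D$.
\end{lemma}

\begin{proof}
Choose $D_0$ with $2D_0 \sim C$ and an effective divisor $G$ with $\deg(D_0-G)=g_y-1$. Then
\begin{equation*}
\Theta=\{\xi \in J : h^0(D_0-G+\xi)>0\}
\end{equation*}
is a theta divisor on the Jacobian $J$ of $Y$. The system $\linsys{2\Theta}$ is base-point-free, and the theta group of $\OO_J(2\Theta)$, which lifts the translations by $J[2]$, acts irreducibly on $H^0(J,\OO_J(2\Theta))$; cf.~Birkenhake-Lange~\cite[\S4.1, \S6.4]{BL}. Hence the translates of the divisor $2\Theta$ by $J[2]$ span $\linsys{2\Theta}$, and one of them misses the origin. That is, some $\epsilon \in J[2]$ is not in $\Theta$. By the Riemann-Roch theorem $h^1(D_0-G+\epsilon)=0$, so $h^1(D_0+\epsilon)=0$. Since $\deg D_0 \ge g_y$, we may take $D \in \linsys{D_0+\epsilon}$.
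\end{proof}

\begin{lemma}\label{lem:adding}
If $D$ is non-special, then $\linsys{A+D}$ is non-special, base-point-free and simple.
\end{lemma}

\begin{proof}
Clearly $A+D$ is non-special. Since $h^1(D)=0$, the restriction of $H^0(A+D)$ to any divisor $F \in \linsys{A}$ is surjective. Every point lies in some $F$, so there are no base points. For a non-zero $\delta \in H^0(D)$, the subspace $\delta H^0(A)$ separates general points lying in different divisors of $\linsys{A}$, and the surjectivity shows that distinct points of the same divisor are separated. This proves simplicity when $D$ is effective, which is the only case in which we use it. In the remaining case $\deg D=g_y-1$, the last assertion is to be omitted.
\end{proof}

To be explicit, Lemma~\ref{lem:adding} is asserted and applied only for \emph{effective} non-special divisors $D$.

\section{Simple nets on double covers}\label{sec:nets}

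We begin with the lower bound. Its proof also describes the nets attaining it, which extends \cite[5.3]{Shin} from hyperelliptic base curves to arbitrary ones.

\begin{theorem}\label{thm:lower}
Let $L$ be a line bundle on $X$ and let $W \subset H^0(X,L)$ define a simple net. Then $\deg L \ge b+k$. If equality holds, then for some $A \in W^1_k(Y)$:
\begin{enumerate}[(a)]
\item $f_{\ast}L \cong \OO_Y(A) \oplus \OO_Y$;
\item the net is a complete series $\linsys{f^{\ast}A+Q}$ with $Q$ effective of degree $b-k$;
\item $\beta=a^2+uv$ for some $(u,a,v) \in V_B$ with $u \neq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E \subset f_{\ast}L$ be the subsheaf generated by $W$. The net separates the two points of a general fiber of $f$, so $E$ is locally free of rank $2$. The line bundle $\det E$ is globally generated. If its degree were zero, two generically independent sections would trivialize $E$, contrary to $h^0(Y,E) \ge 3$. Hence $\deg E \ge k$, and $\deg L \ge b+k$ by \eqref{eq:degree}.

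Suppose that equality holds. Then $E=f_{\ast}L$ and $\det E=\OO_Y(A)$ with $A \in W^1_k(Y)$. In the exact sequence
\begin{equation*}
0 \to \OO_Y(-A) \to W \otimes \OO_Y \to E \to 0,
\end{equation*}
the first map is given by three sections of $\OO_Y(A)$ without common zero. Since $h^0(A)=2$, it has the form $(x_0,x_1,0)$ in a suitable basis of $W$. This proves (a). It follows that $h^0(X,L)=3$ and $h^0(X,L(-f^{\ast}A))=1$, whence (b). Multiplication by $z$ is a homomorphism $E \to E(B)$ with trace zero and square $\beta$. By (a) it is a matrix
\begin{equation*}
\begin{pmatrix} a & v \\ u & -a \end{pmatrix}, \qquad (u,a,v) \in V_B.
\end{equation*}
Thus $\beta=a^2+uv$, and $u \neq 0$ because $X$ is irreducible.
\end{proof}

We turn to the construction of plane models. Fix $A \in W^1_k(Y)$. A pair $(D,R)$ of effective divisors on $Y$, where $R=0$ is allowed, will be called \emph{admissible} if
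\begin{enumerate}[(i)]
\item $R$ is reduced, and $H^0(K_Y-D) \cap H^0(K_Y-R)=0$ inside $H^0(K_Y)$;
\item $\linsys{A+D}$ is non-special, base-point-free and simple.
\end{enumerate}
Put $e=\deg D$ and $\rho=\deg R$, and consider the morphism
\begin{equation}\label{eq:mu}
\mu : Y^{(e)} \times Y^{(\rho)} \to \Pic^{k+2e+\rho}(Y), \qquad (D',R') \mapsto A+2D'+R'.
\end{equation}
The image of the differential of the Abel map at an effective divisor $G$ is the annihilator of $H^0(K_Y-G)$; cf.~\cite[IV, \S1]{ACGH}. Hence (i) implies that $\mu$ is a submersion at $(D,R)$.

\begin{lemma}\label{lem:cone}
Let $(D,R)$ be admissible, let $M \sim A+2D+R$, and set $m=\deg M$. There is a separating triple $\phi_0 \in H_M^{-1}(0)$, whose divisor of common zeros is $R$, such that
\begin{equation*}
\dim_{\phi_0}H_M^{-1}(0) \le m+2-2g_y.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\delta$ and $r$ be sections defining $D$ and $R$. By (ii), a general $F \in \linsys{A}$ is reduced, is disjoint from $D+R$, and is mapped injectively by $\linsys{A+D}$. Choose $x_0 \in H^0(A)$ with no zero on $F$. A general $w \in H^0(A+D)$ has no zero on $D$, and $w/(\delta x_0)$ takes $k$ distinct values on $F$. Set
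\begin{equation*}
\phi_0=(r\delta^2,\ r\delta w,\ -rw^2) \in H_M^{-1}(0).
\end{equation*}
Its divisor of common zeros is $R$. The associated polynomial is $r(\delta T-w)^2$, so $\phi_0$ is separating.

Let $\phi=(u,a,v) \in H_M^{-1}(0)$ with $u \neq 0$. Then $\xi=a/u$ is a rational section of $\OO_Y(A)$, and $\phi=(u,u\xi,-u\xi^2)$. Let $D_\phi$ be the polar divisor of $\xi$. The divisor of common zeros of $\phi$ is
\begin{equation*}
R_\phi=\divisor(u)-2D_\phi.
\end{equation*}
In particular $R_\phi$ is effective and $A+2D_\phi+R_\phi \sim M$.

\textit{Claim}.~If $\phi$ is close to $\phi_0$ in the classical topology, then $(D_\phi,R_\phi)$ lies in $Y^{(e)} \times Y^{(\rho)}$ and is close to $(D,R)$.

Take small disjoint discs about the points of $R$. For $\phi$ close to $\phi_0$, the divisor $R_\phi$ is supported in these discs. In each disc, one of $r\delta^2$ and $rw^2$ has a single simple zero, so $R_\phi$ has degree at most one there. On the other hand, $u$ has as many zeros in the disc as $r\delta^2$, counted with multiplicity, and this number is odd. So $R_\phi$ has exactly one point in each disc. Thus $R_\phi$ is close to $R$, and $2D_\phi=\divisor(u)-R_\phi$ is close to $2D$. This proves the claim.

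Since $\mu$ is a submersion at $(D,R)$, this point has a Zariski open neighborhood $\Sigma$ in $\mu^{-1}(M)$ of dimension $e+\rho-g_y$. Shrinking $\Sigma$, we may assume that $A+D'$ is non-special for all $(D',R') \in \Sigma$. By the claim, every $\phi \in H_M^{-1}(0)$ near $\phi_0$ is obtained by choosing a pair $(D',R') \in \Sigma$, a section $u$ with divisor $2D'+R'$, and an element $\xi \in H^0(A+D')$. These data form a variety of dimension
\begin{equation*}
(e+\rho-g_y)+1+(k+e+1-g_y)=m+2-2g_y. \qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $N$ be an effective divisor on $Y$. Suppose that $B+N \sim A+2D+R$ for an admissible pair $(D,R)$ with $\supp(R) \cap \supp(N)=\varnothing$. Then $X$ has a plane model of degree $b+k+\deg N$.
\end{proposition}

\begin{proof}
Set $M=B+N$ and $m=\deg M$. Let $n$ be a section defining $N$, and let $\phi_0$ be given by Lemma~\ref{lem:cone}. Since $A+D$ is non-special, so is $2M$. By the Riemann-Roch theorem,
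\begin{equation*}
h^0(2M)=2m+1-g_y, \qquad \dim V_M \ge 3(m+1-g_y).
\end{equation*}
The subset $Z=H_M^{-1}(\CC\, n^2\beta)$ of $V_M$ contains $\phi_0$ and is defined by $2m-g_y$ equations. Hence
\begin{equation*}
\dim_{\phi_0}Z \ge m+3-2g_y>\dim_{\phi_0}H_M^{-1}(0).
\end{equation*}
So every neighborhood of $\phi_0$ contains a triple $\phi$ with $H_M(\phi)=c^2n^2\beta$ for some $c \in \CC^{\ast}$.

The triple $\phi_0$ is separating and has no common zero in $\supp(N)$. Both conditions are open, so we may assume that they hold for $\phi$. Now apply Lemma~\ref{lem:model} to $c^{-1}\phi$.
\end{proof}

\begin{theorem}\label{thm:upper}
The curve $X$ has a plane model of degree $d$ for every integer
\begin{equation*}
d \ge \max\{b+k,\ 2g_y+2k\}.
\end{equation*}
\end{theorem}

\begin{proof}
Choose an effective divisor $N$ of degree $d-b-k$. Let $R=0$ if $d$ is even, and let $R$ be a point outside $\supp(N)$ if $d$ is odd. The degree $d-2k-\deg R$ of $B+N-A-R$ is even and at least $2g_y$. By Lemma~\ref{lem:root}, we have $B+N \sim A+2D+R$ with $D$ effective and non-special. The pair $(D,R)$ satisfies (i) because $H^0(K_Y-D)=0$, and it satisfies (ii) by Lemma~\ref{lem:adding}. Hence Proposition~\ref{prop:criterion} applies.
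\end{proof}

The inequality $b+k \ge 2g_y+2k$ is equivalent to $g_x \ge 4g_y+k-1$. Thus Theorems~\ref{thm:lower} and \ref{thm:upper} prove the Main Theorem.

\section{General double covers}\label{sec:general}

In this section we fix $Y$ and let the cover vary. Assume that $b \ge g_y$, that is, $g_x \ge 3g_y-1$. The double covers of $Y$ of genus $g_x$ are parametrized by the variety $\mathcal{H}$ of pairs $(B,\Delta)$, where $B \in \Pic^b(Y)$ and $\Delta \in \linsys{2B}$ is reduced. It is open in a projective bundle over $\Pic^b(Y)$, and so it is irreducible of dimension $2b$.

\begin{theorem}\label{thm:general}
Let $Y$ be any smooth curve of genus $g_y \ge 2$.
\begin{enumerate}[(a)]
\item If $g_x \ge 4g_y+1$, there is a dense open subset of $\Pic^b(Y)$ such that $s_X(2)=b+k$ for every double cover with $B$ in this subset.
\item If $g_x=4g_y$, then $s_X(2)=b+k$ for a general member of $\mathcal{H}$.
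\item If $3g_y-1 \le g_x<4g_y-\dim W^1_k(Y)$, then $s_X(2)>b+k$ for a general member of $\mathcal{H}$. This applies in particular to $g_x=4g_y-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $A$, and set $e=g_y+2-k$ and $\rho=b-k-2e$. Since $b \ge 2g_y+2$, we have $\rho \ge k-2 \ge 0$ and $e+\rho \ge g_y$. We show that a general pair $(D,R) \in Y^{(e)} \times Y^{(\rho)}$ is admissible. Condition (i) holds because $D+R$ is reduced and non-special.

Since $e-1=h^1(A)$ and $D$ is general, $A+D-p$ is non-special for each $p \in \supp(D)$. Hence $A+D$ is non-special and has no base point in $\supp(D)$. It has no other base point, because $\linsys{A}$ has none. Suppose that $\linsys{A+D}$ is not simple, and let $\pi : Y \to Y'$ be the induced morphism onto the normalization of its image. The morphism $Y \to \PP^1$ given by $\linsys{A}$ factors through $\pi$. The extension $\CC(Y)/\CC(\PP^1)$ has finitely many intermediate fields, so there are finitely many possibilities for $\pi$. Moreover $D$ is the greatest common divisor of two members of $\linsys{A+D}$, so it is a pull-back under $\pi$. Such pull-backs form families of dimension at most $e/2<e$, contrary to the generality of $D$. This proves (ii).

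The morphism \eqref{eq:mu} is therefore dominant, and a general $B$ is linearly equivalent to $A+2D+R$ for an admissible pair. We conclude by Proposition~\ref{prop:criterion} with $N=0$ and Theorem~\ref{thm:lower}.

(b) Here $b=2g_y+1$. A general $B$ has the form $A+U_0+U_1$, where $U_0$ and $U_1$ are general effective divisors of degrees $g_y+1-k$ and $g_y$. Then $U=U_0+U_1$ is reduced and
\begin{equation*}
h^1(A+U_0)=h^1(U_1)=0.
\end{equation*}
By Lemma~\ref{lem:adding}, the series $\linsys{B}$ and $\linsys{2A+U_0}=\linsys{B+A-U_1}$ are base-point-free. So we can choose $(u,a,v) \in V_B$ such that $\divisor(u)=U$, the section $a$ has no zero on $U_1$, and $v$ vanishes on $U_1$ and has no zero on $U_0$. The image of the differential of $H_B$ at this point is
\begin{equation*}
uH^0(B+A)+vH^0(B-A)+aH^0(B).
\end{equation*}
The first summand is the kernel of the restriction of $H^0(2B)$ to $U$. The second vanishes on $U_1$ and restricts surjectively to $U_0$, since $h^1(B-A-U_0)=0$. The third restricts surjectively to $U_1$, since $h^1(B-U_1)=0$. Hence the sum is $H^0(2B)$, and $H_B$ is dominant.

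Let $F \in \linsys{A}$ be reduced and disjoint from $U$. Since $h^1(B)=0$, a section $v' \in H^0(B+A)$ can take arbitrary values on $F$. So $(u,0,v')$ is separating for general $v'$, and the separating triples are dense in $V_B$. It follows that a general $\beta \in H^0(2B)$ is the image of a separating triple. The members of $\mathcal{H}$ arising from separating triples thus form a dense constructible set, and Lemma~\ref{lem:model} applies to them with $N=0$.

(c) We may restrict ourselves to the dense open subset of $\mathcal{H}$ where $B$ is non-special. Consider the quadruples $(A,U,a,v)$ with
\begin{equation*}
A \in W^1_k(Y), \quad U \in Y^{(b-k)}, \quad a \in H^0(A+U), \quad v \in H^0(2A+U),
\end{equation*}
such that $B=A+U$ is non-special and $a^2+uv$ has only simple zeros, where $u$ is the canonical section of $\OO_Y(U)$. They form a family of dimension at most
\begin{equation*}
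\dim W^1_k(Y)+(b-k)+(b+1-g_y)+(b+k+1-g_y).
\end{equation*}
Send such a quadruple to $(B,\divisor(a^2+uv)) \in \mathcal{H}$. By Theorem~\ref{thm:lower}(c), the image contains every cover with $B$ non-special and $s_X(2)=b+k$.

For $c \in \CC^{\ast}$ and $l \in H^0(A)$, the substitution
\begin{equation*}
(a,v) \mapsto (ca+ul,\ c^2v-2cal-ul^2)
\end{equation*}
multiplies $a^2+uv$ by $c^2$, and at most two pairs $(c,l)$ give the same result. So the fibers of our map have dimension at least $3$ at every point. Its image has dimension at most
\begin{equation*}
\dim W^1_k(Y)+3b-1-2g_y=2b+\bigl(\dim W^1_k(Y)+g_x-4g_y\bigr)<\dim\mathcal{H}.
\end{equation*}
Finally, $\dim W^1_k(Y) \ge 2$ would imply $W^1_{k-1}(Y) \neq \varnothing$ by Fulton-Harris-Lazarsfeld~\cite{FHL}. Hence $\dim W^1_k(Y) \le 1$, which gives the last assertion.
\end{proof}

\section{Double covers of hyperelliptic curves}\label{sec:hyperelliptic}

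If $Y$ is hyperelliptic, the Main Theorem gives $s_X(2)=g_x-2g_y+3$ for $g_x \ge 4g_y+1$. By Theorem~\ref{thm:general}(b), the same holds for a general cover of genus $4g_y$. We now show that it fails for special covers of this genus.

\begin{theorem}\label{thm:example}
Every hyperelliptic curve $Y$ of genus $g_y \ge 3$ has a smooth double cover $X$ of genus $g_x=4g_y$ with
\begin{equation*}
s_X(2)=2g_y+4=g_x-2g_y+4.
\end{equation*}
\end{theorem}

\begin{proof}
Write $g=g_y$, and present $Y$ as $y^2=q(x)$ with $\deg q=2g+1$ and $q(0) \neq 0$. The functions $x$ and $y$ have poles of orders $2$ and $2g+1$ at the point $\infty$, and $W^1_2(Y)$ consists of the class of $A=2\infty$. Choose $c \neq 0$ which is not a critical value of the function $x^{g-1}y$, and set
\begin{equation*}
B=(2g+1)\infty, \qquad \beta=x(x^{g-1}y-c) \in H^0(2B).
\end{equation*}
The section $\beta$ has a simple zero at $\infty$, two simple zeros over $x=0$, and $4g-1$ further simple zeros. Hence $z^2=\beta$ defines a smooth double cover $X$ of genus $4g$. By the Main Theorem, $s_X(2)$ is $2g+3$ or $2g+4$.

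Suppose that $s_X(2)=2g+3$. By Theorem~\ref{thm:lower}(c), we have $\beta=a^2+uv$ with $(u,a,v) \in V_B$. The bounds on the pole orders at $\infty$ show that $u$ is a polynomial in $x$ of degree at most $g-1$, and that
\begin{equation*}
a=a_0+a_1y, \qquad v=v_0+v_1y,
\end{equation*}
where $a_0,a_1,v_0,v_1 \in \CC[x]$ have degrees at most $g$, $0$, $g+1$, $1$ respectively. The equation becomes
\begin{align}
a_0^2+a_1^2q+uv_0 &= -cx, \label{eq:even}\\
2a_0a_1+uv_1 &= x^g. \label{eq:odd}
\end{align}
Comparing the coefficients of $x^{2g+1}$ in \eqref{eq:even}, we get $a_1=0$. By \eqref{eq:odd}, $u$ is then a non-zero constant multiple of $x^{g-1}$, which is divisible by $x^2$. Now \eqref{eq:even} gives $a_0^2 \equiv -cx \pmod{x^2}$, and this is impossible.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}[(a)]
\item Shin's proof of \eqref{eq:Shin-upper} starts from a base-point-free pencil of degree $b$ which is not pulled back from $Y$. In \cite[\S1]{Fuentes}, the existence of such a pencil for $g_x \ge 4g_y$ is quoted from a preprint of Keem and Ohbuchi. We have not used this statement, and the curve above shows that its endpoint must be excluded. Indeed, if $L$ were the line bundle of such a pencil, then $f_{\ast}L \cong \OO_Y^{\oplus 2}$ by \eqref{eq:degree}. Multiplication by $z$ would be a traceless matrix $\Phi_0(x)+\Phi_1y$ with square $\beta$, where $\deg\Phi_0 \le g$ and $\Phi_1$ is constant. The coefficient of $x^{2g+1}$ gives $\Phi_1^2=0$, so we may take $\Phi_1$ strictly upper triangular. Then $u,a \in \CC[x]$ and $uv_1=x^g$ with $v_1$ constant, which leads to the same contradiction modulo $x^2$.

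\item It remains open whether \eqref{eq:formula} holds for all double covers with $g_x \ge 4g_y+1$. By Proposition~\ref{prop:criterion}, it would suffice to show that every divisor of degree at least $2g_y+2$ is linearly equivalent to $A+2D+R$ for some $A \in W^1_k(Y)$ and some admissible pair $(D,R)$.
\end{enumerate}
\end{remark}

\end{document}
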